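\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title{Conservation laws for even order systems without gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
De Longueville and Gastel found a conservation law for systems of
polyharmonic map type of order $2m$ in dimension $2m$, and deduced that weak
solutions are continuous. We give a short proof of their theorem that uses no
gauge transformation. The matrix $A$ in the conservation law is obtained from
the Fredholm alternative for one linear equation. The required a priori
estimate holds because the skew-symmetric coefficient drops out of the
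equation for $AA^T$.
\end{abstract}

\section{Introduction}

In 2007, Rivi\`ere \cite{Ri1} showed that a two-dimensional system
$-\Delta u=\ip{\Omega}{du}$ with a small skew-symmetric $\Omega\in L^2$ can be
put in divergence form. One multiplies it by a bounded invertible matrix $A$
for which $dA-A\Omega$ is divergence free. Lamm and Rivi\`ere \cite{LR} did the
same for fourth order systems in four dimensions. De Longueville and Gastel
\cite{dLG} then treated the system
\begin{equation}\label{eq}
  \Delta^m u=\sum_{k=0}^{m-1}\Delta^k\ip{V_k}{du}
  +\sum_{k=0}^{m-2}\Delta^k\delta(w_k\,du)
\end{equation}
in dimension $2m\ge6$, which covers extrinsic and intrinsic polyharmonic maps.
Here several coefficients are only distributions, and the roughest one, $V_0$,
is skew-symmetric up to a slightly better remainder. The conservation law
requires an invertible $A\in W^{m,2}\cap L^\infty$ and a $2$-form $B$ with
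\begin{equation}\label{aux}
  E(A):=\Delta^{m-1}dA+\sum_{k=0}^{m-1}(\Delta^kA)V_k
  -\sum_{k=0}^{m-2}(\Delta^kdA)w_k=\delta B.
\end{equation}

This equation is linear, but the obvious estimate for it does not close. It
bounds $dA$ in $W^{m-1,2}$ in terms of $\|A\|_{L^\infty}$, and $W^{m,2}$ just
fails to embed into $L^\infty$. For this reason, \cite{dLG} first removes the
skew-symmetric part of $V_0$ by a higher order version of Uhlenbeck's gauge
theorem \cite{Uh}. The unknowns are then split into sums of derivatives, and a
large coupled boundary value problem is solved by iteration. Finally,
\eqref{aux} is recovered from a uniqueness lemma based on Hardy--BMO duality.

H\"orter and Lamm \cite{HL} simplified this by means of a Wente type lemma.
Theirs is the simplest earlier proof we know of. It retains the gauge theorem,
the splitting of the unknown, and a fixed point argument built on
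Calder\'on--Zygmund theory in Lorentz spaces. Guo and Xiang \cite{GX} proved
H\"older continuity of solutions by the gauge method of Rivi\`ere and Struwe
\cite{RS}, which bypasses \eqref{aux} and does not give the conservation law.

In this paper, we solve $\delta E(A)=0$ as it stands. The model is the ordinary
differential equation $A'=A\Omega$ with $\Omega^T=-\Omega$, whose solutions are
bounded because $AA^T$ is constant. The same cancellation takes place in
$\Delta^m(AA^T)$. All remaining terms can be integrated against the Green
function of $\Delta^m$, so $AA^T$ has small oscillation. This one estimate
shows that $A$ is bounded, that it is invertible, and, by the Fredholm
alternative, that it exists.

We need no gauge, no Hardy spaces, no boundary value problems, no splitting of
the unknowns and no Calder\'on--Zygmund theory. Besides basic $L^2$ elliptic
theory on a torus, we use only the inequalities of Sobolev, H\"older and Young
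in Lorentz spaces. The resulting Theorem \ref{th} contains all of
\cite[Theorem 4.1]{dLG}. It holds for $m\ge2$ and on the whole unit ball, and
the proof allows a more general $V_0$.

Some ideas have predecessors. The closest is in \cite[Section 2]{Ri2}, on
systems $-\Delta v=\Omega v$. After constructing a gauge $P$, Rivi\`ere writes
$A=QP$ and bounds $Q$ by applying the maximum principle to $QQ^T$. Approximate
orthogonality as a consequence of skew-symmetry also appears in Tao's work on
wave maps \cite{Tao}. The Lorentz exponents in our space $X$ and the computation
for part (ii) of the theorem come from \cite{dLG}, and our proof of part (iii)
is a variant of the one given there. To our knowledge, a conservation law on
the whole ball was first obtained in \cite{GXZ}.

\section{Preliminaries}

Throughout, $m\ge2$ and $n\ge1$, and constants $c$ depend only on $m$ and $n$.
We regard the unit ball $B^{2m}$ as a subset of the torus
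$T:=(\R/2\pi\Z)^{2m}$. Function spaces are taken over $T$ unless a domain is
named. We write $H^s:=W^{s,2}(T)$ for $s\in\Z$, $\bar f$ for the mean value of
$f$, and $(f,g)$ for the duality pairing, summed over all components.
Inclusions between spaces, or products of spaces, always include the
corresponding norm estimate.

For a matrix-valued $1$-form $E=(E_i)$ and $2$-form $B=(B_{ij})$,
$B_{ij}=-B_{ji}$, we set
\[
  \delta E=\sum_i\p_iE_i,\qquad (\delta B)_j=\sum_i\p_iB_{ij},
\]
\[
  \ip{E}{df}=\sum_iE_i\,\p_if,\qquad \ip{B}{df}_i=\sum_jB_{ij}\,\p_jf .
\]
Transposition acts on the matrix values, and $\Delta=\sum_i\p_i^2$ acts on
components. Note that
\begin{equation}\label{curl}
  \delta\ip{B}{df}=\ip{\delta B}{df}.
\end{equation}
If $E\in H^{1-m}$ and $\delta E=0$, then Fourier series show that the $2$-form
$\Gamma_{ij}:=\Delta^{-1}(\p_iE_j-\p_jE_i)$ satisfies
\begin{equation}\label{pot}
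  E=\bar E+\delta\Gamma,\qquad
  |\bar E|+\|\Gamma\|_{H^{2-m}}\le c\|E\|_{H^{1-m}}.
\end{equation}

\subsection{Facts about Lorentz spaces}

For $0<a<2m$ and $1\le q\le\infty$, we abbreviate the Lorentz space
$L^{2m/a,q}(T)$ by $L(a,q)$. Thus $L(m,2)=L^2$ and $|x|^{-a}\in L(a,\infty)$.
We have $L(a,q)\subset L(b,r)$ if $a\le b$ and $q\le r$, and mollifications
converge in $L(a,q)$ if $q<\infty$. The following inequalities are classical on
$\R^{2m}$ and pass to $T$ by a partition of unity.

\medskip
{\bf (S) Sobolev's inequality} \cite{Pe}. For $0\le s<m$, we have
$H^s\subset L(m-s,2)$.

\medskip
{\bf (H) H\"older's inequality} \cite[Theorems 3.4, 3.5]{ON}. If $a+b<2m$ and
$\frac1t\le\frac1q+\frac1r$, then $L(a,q)\cdot L(b,r)\subset L(a+b,t)$.
Moreover, $L(a,1)\cdot L(2m-a,\infty)\subset L^1$.

\medskip
{\bf (Y) Young's inequality} \cite[Theorem 2.6]{ON}. If $a+b>2m$, then
$L(a,1)*L(b,\infty)\subset L(a+b-2m,1)$. If $a+b=2m$, then
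$L(a,1)*L(b,\infty)\subset C^0$, by (H) and mollification of the first factor.

\medskip
As in \cite{dLG}, for $k\ge0$ the space $W^{-k,p,q}$ consists of the sums
$\sum_{|\alpha|\le k}\p^\alpha f_\alpha$ with $f_\alpha\in L^{p,q}$. Its norm is
the infimum of $\sum\|f_\alpha\|$ over all such representations. For $p=q=2$,
this is $W^{-k,2}$.

\subsection{Products and potentials}

We work with the two spaces
\[
  M:=H^m\cap L^\infty,\qquad
  X:=\Big\{\sum_{|\alpha|\le m-1}\p^\alpha f_\alpha\;:\;
  f_\alpha\in L(2m-1-|\alpha|,1)\Big\},
\]
with the sum norm on $M$ and the infimum norm on $X$.

If $f\in H^s$ and $g\in H^t$ with $s+t\ge0$, the distribution $fg$ is defined by
$(fg,\varphi):=(f,g\varphi)$. This product is local, and the definition shows
that
\begin{equation}\label{lim}
  f_j\rightharpoonup f\text{ in }H^s,\quad g_j\to g\text{ in }H^t
  \quad\Longrightarrow\quad f_jg_j\to fg\text{ as distributions.}
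\end{equation}
In particular, Leibniz' rule holds for $\p^\alpha(fg)$ if $|\alpha|\le s+t$.

\begin{lemma}[products]\label{prod}\mbox{}
\begin{itemize}
\item[(a)] $M\cdot H^s\subset H^s$ for $|s|\le m-1$, and $M\cdot M\subset M$.
\item[(b)] $H^{m-1}\cdot H^s\subset H^{s-1}$ for $2-m\le s\le m-1$.
\item[(c)] $\p^\alpha(H^s\cdot H^t)\subset X$ if $s,t\le m-1$ and
  $s+t=|\alpha|+1$.
\item[(d)] $X\subset H^{1-m}$ and $M\cdot X\subset X$.
\end{itemize}
\end{lemma}

{\bf Proof.} Let $A\in M$, and let $g\in H^s$ with $0\le s\le m-1$. By (S),
\[
  \p^\beta A\in L(|\beta|,2)\quad(1\le|\beta|\le m),\qquad
  \p^\gamma g\in L(m-s+|\gamma|,2)\quad(|\gamma|\le s).
\]

(a) If $|\beta|+|\gamma|\le s$, then $\p^\beta A\,\p^\gamma g\in L^2$, by (H) for
$\beta\ne0$ and by boundedness of $A$ for $\beta=0$. Negative $s$ follow by
duality. For $A,A'\in M$, apply the case $s=m-1$ to $d(AA')=dA\,A'+A\,dA'$.

(b) Let $s\ge1$ and $f\in H^{m-1}$. Since $\p^\beta f\in L(1+|\beta|,2)$, (H) gives
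$\p^\beta f\,\p^\gamma g\in L^2$ for $|\beta|+|\gamma|\le s-1$. So multiplication by
$f$ maps $H^s$ to $H^{s-1}$. By duality it maps $H^{1-s}$ to $H^{-s}$, which
covers the other cases.

(c) Leibniz' rule reduces the claim to $s+t=1$, and by symmetry we may assume
$s\ge1$. Write $f\in H^{1-s}$ as $\sum_{|\alpha|\le s-1}\p^\alpha f_\alpha$ with
$f_\alpha\in L^2$. We have
\begin{equation}\label{leib}
  g\,\p^\alpha f_\alpha=\sum_{\beta+\gamma=\alpha}(-1)^{|\gamma|}
  \binom{\alpha}{\beta}\p^\beta(f_\alpha\,\p^\gamma g),
\end{equation}
and (H) gives
$f_\alpha\,\p^\gamma g\in L(2m-s+|\gamma|,1)\subset L(2m-1-|\beta|,1)$.

(d) Let $f_\alpha\in L(2m-1-|\alpha|,1)$ with $|\alpha|\le m-1$. For
$\varphi\in H^{m-1}$ we have $\p^\alpha\varphi\in L(1+|\alpha|,2)$, so
$f_\alpha\,\p^\alpha\varphi\in L^1$. This proves $X\subset H^{1-m}$. Now use
\eqref{leib} with $A$ in place of $g$. Then
$f_\alpha\,\p^\gamma A\in L(2m-1-|\beta|,1)$, by (H) for $\gamma\ne0$ and by
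boundedness of $A$ for $\gamma=0$.\qed

Let $G$ be the Green function of $\Delta^m$ on $T$, so that
$G*\Delta^mf=f-\bar f$ for all distributions $f$. The fundamental solution of
$\Delta^m$ on $\R^{2m}$ is a multiple of $\log|x|$. By Weyl's lemma, $G$ differs
from it by a smooth function near $0$, and is smooth elsewhere. Hence
\begin{equation}\label{green}
  \p^\alpha G\in L(|\alpha|,\infty)\qquad\text{for }1\le|\alpha|\le2m-1.
\end{equation}

\begin{lemma}[potentials]\label{potential}\mbox{}
\begin{itemize}
\item[(a)] For $R\in X$, we have
  $\|\p_iG*R\|_{L^\infty}+\|\p_i\p_jG*R\|_{L^{2m,1}}\le c\|R\|_X$.
\item[(b)] If $df\in L^{2m,1}$, then $f$ is continuous (cf.\ \cite{St}).
\end{itemize}
\end{lemma}

{\bf Proof.} For (a), write $R=\sum\p^\alpha f_\alpha$ and move $\p^\alpha$ to the
kernel. Since $|\alpha|+2\le m+1\le2m-1$, \eqref{green} applies. Thus
$f_\alpha\in L(2m-1-|\alpha|,1)$ is convolved with an element of
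$L(|\alpha|+1,\infty)$ or $L(|\alpha|+2,\infty)$, and (Y) gives both bounds. For
(b), apply (Y) to $f-\bar f=\sum_i\p_i\Delta^{m-1}G*\p_if$.\qed

\section{The equation and its weak form}\label{sec:eq}

\subsection{The coefficients}

The assumptions of \cite{dLG} are
\begin{equation}\label{hyp}
\begin{aligned}
  w_k&\in W^{2k+2-m,2}(B^{2m},\R^{n\times n}),\qquad 0\le k\le m-2,\\
  V_k&\in W^{2k+1-m,2}(B^{2m},\R^{n\times n}\otimes\wedge^1\R^{2m}),
    \qquad 0\le k\le m-1,\\
  V_0&=d\eta+F,\qquad\eta\in W^{2-m,2}(B^{2m},so(n)),\\
  F&\in W^{2-m,\frac{2m}{m+1},1}(B^{2m},\R^{n\times n}\otimes\wedge^1\R^{2m}).
\end{aligned}
\end{equation}
With each norm taken in the space just listed, put
\[
  \theta:=\sum_{k=0}^{m-2}\|w_k\|+\sum_{k=1}^{m-1}\|V_k\|+\|\eta\|+\|F\|.
\]

We extend $w_k$, $V_k$ ($k\ge1$), $\eta$ and $F$ to $T$. For positive order we
use a Sobolev extension operator. Otherwise we choose a representation
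$\sum\p^\alpha f_\alpha$ of nearly minimal norm and extend each $f_\alpha$ by
zero. The extension of $F$ lies in $X$, because
$L(m+1,1)\subset L(2m-1-|\alpha|,1)$ for $|\alpha|\le m-2$. We replace the
extension of $\eta$ by its skew-symmetric part and set $\Omega:=d\eta$. With
$\eps=c\theta$, we then have on $T$
\begin{equation}\label{small}
\begin{gathered}
  V_0=\Omega+F,\qquad\Omega^T=-\Omega,\\
  \sum_{k=0}^{m-2}\|w_k\|_{H^{2k+2-m}}+\sum_{k=1}^{m-1}\|V_k\|_{H^{2k+1-m}}
  +\|\Omega\|_{H^{1-m}}+\|F\|_X\le\eps.
\end{gathered}
\end{equation}

For $A\in M$, we split the expression in \eqref{aux} as
\begin{equation}\label{split}
  E(A)=d\Delta^{m-1}A+A\Omega+K,\qquad
  \|A\Omega\|_{H^{1-m}}+\|K\|_X\le c\eps\|A\|_M .
\end{equation}
The estimate follows from Lemma \ref{prod}\,(a), (c) and (d). Indeed, $K$
consists of $AF$, the products $(\Delta^kA)V_k\in H^{m-2k}\cdot H^{2k+1-m}$ with
$k\ge1$, and the products $(\Delta^kdA)w_k\in H^{m-2k-1}\cdot H^{2k+2-m}$.

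\subsection{Test functions}\label{sec:test}

For $u\in H^m$, let $Lu$ be the left-hand side of \eqref{eq} minus the right-hand
side. We call $u$ a weak solution on an open set $U$ if the distribution $Lu$
vanishes there. By Lemma \ref{prod}\,(b),
\begin{equation}\label{fg}
  \ip{V_k}{du}\in H^{2k-m}\quad(k\ge1),\qquad w_k\,du\in H^{2k+1-m}\quad(k\ge0).
\end{equation}
So $L'u:=Lu+\ip{V_0}{du}$ belongs to $H^{-m}$. By Lemma \ref{prod}\,(a), the
expression
\[
  (Lu,\varphi)=(L'u,\varphi)-(V_0,\varphi\otimes du)
\]
therefore makes sense for all $\varphi\in M$.

Suppose that $\varphi_j\to\varphi$ in $H^m$ and that $(\varphi_j)$ is bounded in
$L^\infty$, as is the case for mollifications. Then $\varphi_j\otimes du$ is
bounded in $H^{m-1}$ and converges as a distribution, hence weakly in
$H^{m-1}$. Thus $(Lu,\varphi_j)\to(Lu,\varphi)$. In particular, $u$ is a weak
solution on $U$ if and only if $(Lu,\varphi)=0$ for all $\varphi$ in
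\[
  M_c(U):=\{\varphi\in M:\ \varphi\text{ is $\R^n$-valued with compact support in }U\}.
\]

\section{A conservation law}

We can now state and prove the theorem of de Longueville and Gastel.

\begin{theorem}\label{th}
Let $m\ge2$ and $n\ge1$. There is $\theta_0=\theta_0(m,n)>0$ such that the
following holds for all coefficients \eqref{hyp} with $\theta<\theta_0$.

(i) Equation \eqref{aux} has a solution
\[
  A\in W^{m,2}\cap L^\infty(B^{2m},GL(n)),\qquad
  B\in W^{2-m,2}(B^{2m},\R^{n\times n}\otimes\wedge^2\R^{2m})
\]
with $A^{-1}\in W^{m,2}\cap L^\infty$ and
\[
  \|A-I\|_{W^{m,2}}+\|AA^T-I\|_{L^\infty}+\|B\|_{W^{2-m,2}}\le c\theta.
\]

(ii) Let $U\subset B^{2m}$ be open and $u\in W^{m,2}_{\rm loc}(U,\R^n)$. Then $u$
is a weak solution of \eqref{eq} on $U$ if and only if $\delta J=0$ on $U$ in the
sense of distributions, where
\begin{align*}
  J:={}&\sum_{\ell=0}^{m-1}(\Delta^\ell A)\Delta^{m-\ell-1}du
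    -\sum_{\ell=0}^{m-2}(d\Delta^\ell A)\Delta^{m-\ell-1}u\\
  &-\sum_{k=1}^{m-1}\sum_{\ell=0}^{k-1}\Big[(\Delta^\ell A)\,d\Delta^{k-\ell-1}\ip{V_k}{du}
    -(d\Delta^\ell A)\Delta^{k-\ell-1}\ip{V_k}{du}\Big]\\
  &-\sum_{k=0}^{m-2}\Big[\sum_{\ell=0}^{k}(\Delta^\ell A)\,d\Delta^{k-\ell-1}\delta(w_k\,du)
    -\sum_{\ell=0}^{k-1}(d\Delta^\ell A)\Delta^{k-\ell-1}\delta(w_k\,du)\Big]\\
  &-\ip{B}{du},
\end{align*}
and $d\Delta^{-1}\delta$ is to be read as the identity.

(iii) Every such weak solution is continuous on $U$.
\end{theorem}

In the arXiv version of \cite{dLG}, both inner sums in the third line are
printed with upper limit $k-2$. The computation there requires the limits $k$
and $k-1$, which are also the ones stated in \cite{HL}.

The proof of (i), which we give last, produces $A,A^{-1}\in M$ and
$B\in H^{2-m}$ on all of $T$, with \eqref{aux} valid on $B^{2m}$. Parts (ii) and
(iii) are local. After shrinking $U$ and cutting off $u$, we may therefore
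assume $u\in H^m$.

\medskip
{\bf Proof of Theorem \ref{th} (ii).} We first observe that
\begin{equation}\label{JX}
  J-A\,d\Delta^{m-1}u\in X,\qquad\text{and hence}\qquad J\in H^{1-m}.
\end{equation}
By \eqref{fg}, a summand of $J$ with $j\ge1$ derivatives on $A$ lies in
$H^{m-j}\cdot H^{j+1-m}$, where $j\le2m-2$. Also,
$\ip{B}{du}\in H^{2-m}\cdot H^{m-1}$. These terms are in $X$ by
Lemma \ref{prod}\,(c). Apart from $A\,d\Delta^{m-1}u$, the other summands are $A$
times derivatives of order $2k-1$ of $\ip{V_k}{du}$, or of order $2k$ of
$w_k\,du$. They are in $X$ by parts (c) and (d) of that lemma.

Now let $A$ and $B$ be arbitrary and smooth for a moment, and set
\[
  S_k(f):=\sum_{\ell=0}^{k-1}\big[(\Delta^\ell A)\,d\Delta^{k-\ell-1}f
  -(d\Delta^\ell A)\Delta^{k-\ell-1}f\big].
\]
The divergence of this sum telescopes. For any distribution $f$ and any
distributional $1$-form $g$, we get
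\begin{align*}
  \delta S_k(f)&=A\Delta^kf-(\Delta^kA)f,\\
  \delta\big[S_k(\delta g)+(\Delta^kA)g\big]&=A\Delta^k\delta g+\ip{d\Delta^kA}{g}.
\end{align*}
The first formula applies to the second line of $J$. The second formula applies
to the first line, with $k=m-1$ and $g=du$, and to the third line, with
$g=w_k\,du$. Together with \eqref{curl}, they give
$\delta J=A\,Lu+\ip{E(A)-\delta B}{du}$. This means that
\begin{equation}\label{id}
  -(J,d\varphi)=(Lu,A^T\varphi)+(E(A)-\delta B,\varphi\otimes du)
\end{equation}
for smooth $\varphi$.

We extend \eqref{id} to $A\in M$ and $B\in H^{2-m}$ by mollifying them. The
left-hand side converges by \eqref{lim}, and the first term on the right by
Section \ref{sec:test}. In the last term, $E(A)-\delta B$ converges weakly in
$H^{1-m}$, by \eqref{lim} and \eqref{split}. Since $J\in H^{1-m}$, a second
mollification extends \eqref{id} to all $\varphi\in M$.

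For the pair $(A,B)$ from (i), we conclude that
\[
  -(J,d\varphi)=(Lu,A^T\varphi)\qquad\text{for all }\varphi\in M_c(U).
\]
The left-hand side vanishes for all these $\varphi$ exactly when $\delta J=0$ on
$U$. As $A,A^{-1}\in M$, the map $\varphi\mapsto A^T\varphi$ is a bijection of
$M_c(U)$. So the right-hand side vanishes for all these $\varphi$ exactly when
$u$ is a weak solution on $U$.\qed

{\bf Proof of Theorem \ref{th} (iii).} Let $h:=A\Delta^{m-1}u$. By Leibniz' rule
and Lemma \ref{prod}\,(c), both $dh$ and $\Delta^{m-1}(A\,du)$ differ from
$A\,d\Delta^{m-1}u$ by elements of $X$. In view of \eqref{JX}, there are
$R_1,R_2\in X$ with $dh=J+R_1$ and $\Delta^{m-1}(A\,du)=dh+R_2$. Since
$\Delta dh=d\delta\,dh$ and $\delta J=0$ on $U$, we find
\[
  \Delta^m(A\,du)=d\delta R_1+\Delta R_2\qquad\text{on }U.
\]
By Lemma \ref{potential}\,(a), $\omega:=G*(d\delta R_1+\Delta R_2)$ is in
$L^{2m,1}$. The difference $A\,du-\omega$ is polyharmonic on $U$, hence smooth
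there. As $A^{-1}$ is bounded, $du\in L^{2m,1}_{\rm loc}(U)$. We also have
$u\in L^p$ for all $p<\infty$. So Lemma \ref{potential}\,(b) applies to $\zeta u$
for every $\zeta\in C_c^\infty(U)$.\qed

{\bf Proof of Theorem \ref{th} (i).} We solve $\delta E(A)=0$ on $T$ with
$\bar A=I$, using the a priori estimate of Lemma \ref{key} below.

Suppose first that the coefficients in \eqref{small} are smooth. The operator
$A\mapsto\delta E(A)$ maps the mean-free matrix functions in $H^{2m}$ to the
mean-free ones in $L^2$. It differs from the isomorphism $\Delta^m$ by terms of
order at most $2m-1$, which are compact. So it is Fredholm of index zero. An
element of its kernel is smooth by elliptic regularity and has $\bar A=0$, so
it vanishes by Lemma \ref{key}. Hence the operator is onto, and there is a
mean-free $A'$ with $\delta E(A')=-\delta E(I)$. Then $A:=I+A'$ is a smooth
solution, and Lemma \ref{key} gives
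\begin{equation}\label{est}
  \|A\|_M\le c,\qquad
  \|A-I\|_{H^m}+\|E(A)\|_{H^{1-m}}+\|AA^T-I\|_{L^\infty}\le c\eps.
\end{equation}

In general, we mollify the coefficients. This preserves \eqref{small}, and the
mollifications converge in the norms appearing there. A subsequence of the
corresponding solutions converges weakly in $H^m$ and almost everywhere to
some $A\in M$. By \eqref{lim}, each term of $E$ passes to the limit. So
$\delta E(A)=0$, and \eqref{est} still holds.

Applying Lemma \ref{prod}\,(a) to $d(AA^T)=dA\,A^T+A\,dA^T$, we see from
\eqref{est} that $\|AA^T-I\|_M\le c\eps$. For small $\eps$, the Neumann series
inverts $AA^T$ in the algebra $M$, and so $A^{-1}=A^T(AA^T)^{-1}\in M$.

Finally, write $E(A)=\bar E+\delta\Gamma$ as in \eqref{pot}. Fix
$\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on $B^{2m}$, and put
\[
  B_{ij}:=\Gamma_{ij}+\frac{\chi}{2m-1}\,(x_i\bar E_j-x_j\bar E_i).
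\]
Then $\delta B=\delta\Gamma+\bar E=E(A)$ on $B^{2m}$, and
$\|B\|_{H^{2-m}}\le c\eps$.\qed

It remains to prove the a priori estimate. This is the only place where the
skew-symmetry of $\Omega$ is used.

\begin{lemma}\label{key}
There is $\eps_0=\eps_0(m,n)>0$ with the following property. If the
coefficients are smooth on $T$ and satisfy \eqref{small} with $\eps\le\eps_0$,
then every smooth $A:T\to\R^{n\times n}$ with $\delta E(A)=0$ satisfies
$\|A\|_M\le c|\bar A|$ and
\[
  \|A-\bar A\|_{H^m}+\|E(A)\|_{H^{1-m}}\le c\eps|\bar A|,\qquad
  \|AA^T-\bar A\bar A^T\|_{L^\infty}\le c\eps|\bar A|^2.
\]
\end{lemma}

{\bf Proof.} Let $N:=\|A\|_M$ and $E:=E(A)$, and assume $\eps\le1$. By
\eqref{split}, we have $\Delta^mA=-\delta(A\Omega+K)$, and the right-hand side has
$H^{-m}$-norm at most $c\eps N$. Fourier series and \eqref{split} give
\begin{equation}\label{energy}
  \|A-\bar A\|_{H^m}+\|E\|_{H^{1-m}}\le c\eps N.
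\end{equation}

By Leibniz' rule,
\[
  d\Delta^{m-1}(AA^T)=(d\Delta^{m-1}A)A^T+A(d\Delta^{m-1}A)^T+Q,
\]
where $Q$ is a sum of products $\p^\beta A\,\p^\gamma A^T$ with $\beta,\gamma\ne0$
and $|\beta|+|\gamma|=2m-1$. Lemma \ref{prod}\,(c) and \eqref{energy} show that
$\|Q\|_X\le c\eps^2N^2$. We insert $d\Delta^{m-1}A=E-K-A\Omega$. The two terms
containing $\Omega$ add up to $-A(\Omega+\Omega^T)A^T=0$, and we are left with
\begin{equation}\label{cancel}
  d\Delta^{m-1}(AA^T)=(E-K)A^T+A(E-K)^T+Q.
\end{equation}
Since $\delta E=0$, we can write $E=\bar E+\delta\Gamma$ as in \eqref{pot}, and
\eqref{curl} yields
\[
  \delta(EA^T)=\ip{E}{dA^T}=\delta\big(\bar EA^T+\ip{\Gamma}{dA^T}\big).
\]
The divergence of \eqref{cancel} therefore reads
\[
  \Delta^m(AA^T)=\delta(R+R^T+Q),\qquad R:=(\bar E-K)A^T+\ip{\Gamma}{dA^T}.
\]
By \eqref{pot}, \eqref{split} and \eqref{energy}, we have
$\|\bar E-K\|_X+\|\Gamma\|_{H^{2-m}}\le c\eps N$. So Lemma \ref{prod}\,(c) and (d)
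give $\|R\|_X\le c\eps N^2$.

By Lemma \ref{potential}\,(a), $AA^T$ now differs from its mean value by at most
$c\eps N^2$. That mean value is $\bar A\bar A^T$ plus the mean of
$(A-\bar A)(A-\bar A)^T$, and the latter is at most $c\eps^2N^2$ by
\eqref{energy}. Hence
\begin{equation}\label{osc}
  \|AA^T-\bar A\bar A^T\|_{L^\infty}\le c\eps N^2.
\end{equation}
Taking the trace, we get $\|A\|_{L^\infty}^2\le|\bar A|^2+c\eps N^2$. Combined
with \eqref{energy}, this gives
\[
  N^2\le c|\bar A|^2+c\eps N^2.
\]
For small $\eps$, it follows that $N\le c|\bar A|$. Inserting this into
\eqref{energy} and \eqref{osc} proves the lemma, and with it the theorem.\qed

{\bf Remark.} The proof uses \eqref{hyp} only through \eqref{small}. So
Theorem \ref{th} remains true for $V_0=\Omega+F$ with any skew-symmetric
$\Omega\in W^{1-m,2}(B^{2m})$, exact or not, and any $F\in W^{1-m,2,1}(B^{2m})$.
Their norms then replace those of $\eta$ and $F$ in $\theta$.

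\section{Regularity}

As in \cite[Theorem 5.1]{dLG}, scaling removes the smallness condition from the
continuity statement.

\begin{theorem}
Let $U\subset\R^{2m}$ be open, and let the coefficients satisfy \eqref{hyp} with
$U$ in place of $B^{2m}$. Then every weak solution $u\in W^{m,2}(U,\R^n)$ of
\eqref{eq} is continuous on $U$.
\end{theorem}

{\bf Proof.} Let $B_r(x_0)\subset U$ with $r\le1$. The function $u(x_0+rx)$ solves
\eqref{eq} on $B^{2m}$ with rescaled coefficients. If $f\in W^{s,2}$ is one of
$w_k$, $V_k$ ($k\ge1$) or $\eta$, with $s$ as in \eqref{hyp}, it is replaced by
$f_r(x):=r^{m-s}f(x_0+rx)$. Likewise, $F$ is replaced by
$F_r(x):=r^{2m-1}F(x_0+rx)$.

If $0<s\le m-1$ and $|\alpha|\le s$, then $\p^\alpha f\in L^p_{\rm loc}$ for
$p=\frac{2m}{m-s+|\alpha|}$ by Sobolev's inequality, and H\"older's inequality
gives
\[
  \|\p^\alpha f_r\|_{L^2(B^{2m})}=r^{|\alpha|-s}\|\p^\alpha f\|_{L^2(B_r(x_0))}
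  \le c\|\p^\alpha f\|_{L^p(B_r(x_0))}.
\]
If $s\le0$, we fix a representation $f=\sum_{|\alpha|\le-s}\p^\alpha f_\alpha$, and
we do the same for $F$. In the norms of \eqref{hyp},
\begin{align*}
  \|f_r\|&\le\sum_{|\alpha|\le-s}r^{-s-|\alpha|}\|f_\alpha\|_{L^2(B_r(x_0))},\\
  \|F_r\|&\le\sum_{|\alpha|\le m-2}r^{m-2-|\alpha|}
    \|F_\alpha\|_{L^{\frac{2m}{m+1},1}(B_r(x_0))}.
\end{align*}
All these bounds tend to $0$ with $r$. So $\theta<\theta_0$ for small $r$, and
Theorem \ref{th}\,(iii) shows that $u$ is continuous on $B_r(x_0)$.\qed

\end{document}
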